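\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\K}{\mathbb{K}}

\title{Infinitesimal Rigidity of Plane Frameworks\\ with Arbitrary Point Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plane bar-joint frameworks that are generic subject to a point group symmetry and may move in ways that break this symmetry. We give a deterministic quasi-polynomial algorithm that computes their infinitesimal degrees of freedom for every point group, including all dihedral groups, and for every action of the group on the graph. It rests on a structure theorem for orbit matrices: apart from constant equations and bars with independent slopes, only two bar orbits in each overbraced cluster matter. For actions that are free on the bars, we also characterize the stress-free frameworks by gain-sparsity counts, again for every point group.
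\end{abstract}

\section{Introduction}

A bar-joint framework in the plane is a graph whose vertices are placed at points and whose edges are treated as bars of fixed length. It is infinitesimally rigid if every assignment of velocities that preserves the bar lengths to first order comes from a motion of the whole plane. When the joints are generic, Laman's theorem \cite{Lam} decides this by counting edges in subgraphs.

A symmetric framework is not generic, and Laman's counts can give the wrong answer for it. There are two versions of the problem for frameworks that are generic subject to a point group $\Gamma$.
\begin{enumerate}
\item Forced symmetry: only motions that respect $\Gamma$ are considered.
\item Incidental symmetry: all motions are considered.
\end{enumerate}
The forced problem has counting solutions for reflections, for rotations, and for dihedral groups whose rotation subgroup has odd order \cite{MT,JKT,Ber}. This paper concerns the incidental problem, which contains the forced one as a single block.

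Schulze and Tanigawa \cite{ST} approached the incidental problem through one orbit matrix for each character of an Abelian group. They solved it for the groups $\mathcal C_s$, $\mathcal C_2$ and $\mathcal C_3$ acting freely on the joints, and they listed non-Abelian groups and non-free actions as open directions. Ikeshita and Tanigawa \cite{Ike,IT} reached the rotation groups of odd order below $1000$. La Porta and Schulze \cite{LS1,LS2} allowed fixed joints for various cyclic groups. They also showed that the natural counts are not sufficient for rotations of even order at least $8$.

All of these incidental results concern cyclic groups. A non-Abelian dihedral group has two-dimensional irreducible representations. For these, each bar orbit contributes two rows that depend on the same coordinates, so one can no longer work with a matroid on the bar orbits.

In this paper we treat all point groups of the plane together, with no freeness assumption. Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm that computes the dimension of the space of infinitesimal motions in time $2^{(\log |V|)^{O(1)}}$. In particular, it decides infinitesimal rigidity.

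The proof has two parts. The difficulty in the first part is that a joint of large degree occurs in many rows of an orbit matrix. Sections~\ref{sec:sparse} and~\ref{sec:reduce} remove this difficulty by passing from joint coordinates to bar slopes and showing that almost all dependent slopes can be discarded. The result is a polynomial-time reduction to symbolic matrices in which each variable occurs in at most six rows. On the way we obtain a Laman-type characterization of stress-free frameworks for every point group (Theorem~\ref{thm:indep}). The second part, in Section~\ref{sec:symbolic}, computes the rank of such symbolic matrices.

Our result has two limitations. It does not give a counting characterization of rigidity, and the running time is quasi-polynomial rather than polynomial. Random substitution gives the rank in polynomial time with high probability; the point here is to obtain it with certainty. Section~\ref{sec:ext} comments on these limitations and on higher dimensions.

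\section{Rigidity of symmetric bar-joint frameworks}

\subsection{Symmetric frameworks}

Let $\Gamma\subset O(2)$ be finite, with rotation subgroup of order $k$. If $\Gamma$ contains reflections, we take one mirror to be a coordinate axis. Then $\Gamma$, its mirrors and its irreducible representations are all defined over $\K=\mathbb Q(e^{2\pi i/4k})$.

Let $\Gamma$ act by automorphisms on a finite simple graph $G$ with vertex set $V$, where $|V|\ge2$. A configuration $p\colon V\to\mathbb R^2$ is \emph{symmetric} if $p(\gamma v)=\gamma p(v)$ for all $\gamma$ and $v$. We assume that some symmetric configuration is injective. Then every vertex is of one of three kinds:
\begin{itemize}
\item a \emph{free} vertex, whose stabilizer is trivial;
\item a \emph{mirror} vertex, whose stabilizer is generated by one reflection;
\item the \emph{centre}, which is fixed by a non-trivial rotation.
\end{itemize}
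There is at most one centre, and it is fixed by all of $\Gamma$. In particular $k\le |V|$, so arithmetic in $\K$ takes polynomial time.

Put $P=\mathbb C^2$, and let $\cP$ be the space of equivariant maps $V\to P$. Throughout, $p$ is a \emph{$\Gamma$-generic} real configuration: its coordinates in a basis of $\cP$ defined over $\K$ are algebraically independent over $\K$. The rigidity matrix of $(G,p)$ then has the largest rank among symmetric configurations. The framework is infinitesimally rigid if and only if its infinitesimal motions form a space of dimension $3$. It is \emph{independent} if the rows of its rigidity matrix are independent, that is, if it has no non-zero self-stress.

\subsection{Gain graphs}

Let $H=G/\Gamma$ be the quotient multigraph. Choose a representative in each vertex orbit. Represent each edge orbit $e$ by an oriented edge $(u,\gamma v)$, where $u$ and $v$ are representatives. We call $\gamma$ the \emph{gain} of $e$, and for a vector-valued function $x$ on $V$ we write $x_e=x(u)-x(\gamma v)$.

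For $F\subseteq E(H)$, let $n_f(F)$ and $n_m(F)$ be the numbers of free and mirror vertex orbits incident with $F$. If $F$ is connected, let $\langle F\rangle$ be the stabilizer of a component of the subgraph of $G$ lying over $F$. This group is defined up to conjugacy. When all vertices of $F$ are free, it is the usual group formed by the gains of closed walks.

Let $L_F\subseteq P^F$ be the image of $\cP$ under $x\mapsto(x_e)_{e\in F}$, and put $\ell(F)=\dim L_F$. The function $\ell$ is monotone and submodular, and $\ell(\{e\})\in\{1,2\}$ for every $e$.

\subsection{Orbit matrices for arbitrary irreducible representations}

Turning every velocity through a right angle identifies the infinitesimal motions of $(G,p)$ with its \emph{parallel redrawings}. These are the maps $a\colon V\to\mathbb R^2$ such that $a(u)-a(v)$ is a multiple of $p(u)-p(v)$ on every edge $uv$. The complexified space of redrawings is a $\Gamma$-module, and we decompose it in the standard way \cite{KG,ST}.

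Let $\rho$ be an irreducible representation of $\Gamma$ on a space $U$. Its dimension $d=d_\rho$ is $1$ or $2$. Let $\Gamma$ act on $M=\operatorname{Hom}(U,P)$ by $\gamma\cdot X=\gamma X\rho(\gamma)^{-1}$. Let $\cA$ be the space of equivariant maps $V\to M$. For $e\in E(H)$, choose a non-zero covector $\xi_e$ that annihilates $p_e$. The \emph{equations of $e$} are the $d$ scalar equations
\[
\xi_e\,a_e=0\qquad(a\in\cA).
\]
The \emph{orbit matrix} $O_\rho$ is the matrix of all these equations. Its kernel is the space of equivariant linear maps from $U$ to the space of redrawings. Hence
\begin{equation}\label{eq:blocks}
\dim\{\text{infinitesimal motions}\}=\sum_\rho d_\rho\dim\ker O_\rho,
\qquad
\operatorname{rank}R(G,p)=\sum_\rho d_\rho\operatorname{rank}O_\rho,
\end{equation}
where $R(G,p)$ is the rigidity matrix. Because of the right-angle turn, $O_\rho$ describes the motions of symmetry type $\rho\otimes\det$.

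Let $\cA_F\subseteq M^F$ be the image of $\cA$ under $a\mapsto(a_e)_{e\in F}$.

\begin{lemma}\label{lem:dim}
If $F$ is connected, then $\ell(F)=2n_f(F)+n_m(F)-\dim P^{\langle F\rangle}$. For every $F$ we have $\dim\cA_F\le d\,\ell(F)$.
\end{lemma}

\begin{proof}
Both $\ell(F)$ and $\dim\cA_F$ are additive over the components of $F$, so let $F$ be connected. An equivariant map has zero differences along $F$ exactly when it is constant on each component of the lift of $F$. Summing over the vertex orbits $v$ of $F$, with stabilizers $\Gamma_v$, we get
\[
\ell(F)=\sum_v\dim P^{\Gamma_v}-\dim P^{\langle F\rangle},\qquad
\dim\cA_F=\sum_v\dim M^{\Gamma_v}-\dim M^{\langle F\rangle}.
\]
This gives the first claim.

If a subgroup $\Delta$ is trivial or is generated by one reflection, then $\dim M^\Delta=d\dim P^\Delta$. Every other subgroup has $P^\Delta=0$. This gives the second claim when $F$ avoids the centre. If $F$ meets the centre, then $\langle F\rangle=\Gamma$, and in each formula the term of the centre cancels the last term.
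\end{proof}

\section{Gain-sparsity and independent frameworks}\label{sec:sparse}

\subsection{The direction matroid}

Let $\cD$ be the row matroid of the orbit matrix of the trivial representation. It is represented by the functionals $x\mapsto\det(p_e,x_e)$ on $\cP$. The following description is a case of Lov\'asz's theorem on Dilworth truncations \cite{Lov,LY}. We include a short proof.

\begin{lemma}\label{lem:D}
A set $F$ is independent in $\cD$ if and only if $|F'|\le\ell(F')-1$ for every non-empty $F'\subseteq F$. In that case the slopes of the vectors $p_e$, $e\in F$, are algebraically independent over $\K$.
\end{lemma}

\begin{proof}
The functionals of $F'$ factor through $L_{F'}$ and vanish at $(p_e)_{e\in F'}\ne0$. So the counts are necessary.

Let $C$ be a circuit. There are non-zero rational functions $\lambda_e$ of $p$ such that $\sum_{e\in C}\lambda_e\det(p_e,x_e)=0$ for all $x\in\cP$. Suppose that $x_e=t_ep_e$ for all $e\in C$. Keep $x$ fixed and differentiate the identity with respect to $p$ in a direction $p'$. We obtain
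\[
\sum_{e\in C}\lambda_et_e\det(p'_e,p_e)=0\qquad\text{for all }p'\in\cP.
\]
The dependence among the rows of $C$ is unique up to scale, so $t_e$ does not depend on $e$. Thus the functionals of $C$ have a one-dimensional kernel in $L_C$. This means that $|C|=\ell(C)$, so $C$ violates the count.

The functional of $e$ is proportional to the differential of the slope of $p_e$. The last claim therefore follows from the Jacobian criterion.
\end{proof}

Call a $\cD$-independent set $T$ \emph{tight} if $|T|=\ell(T)-1$. For a tight set $T$,
\begin{equation}\label{eq:tight}
\{x\in L_T:\ \xi_fx_f=0\text{ for all }f\in T\}\ \text{ is the line spanned by }(p_f)_{f\in T}.
\end{equation}

\subsection{A matroid union}

Fix $\rho$. If $-I\in\Gamma$, then $\rho(-I)=\pm1$ by Schur's lemma. Put $\Gamma_0=\{\pm I\}$ if $-I\in\Gamma$ and $\rho(-I)=-1$, and put $\Gamma_0=\{I\}$ otherwise. The group $\Gamma_0$ acts trivially on $M$.

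We use two matroids on $E(H)$. The first is the graphic matroid of $H$, with rank function $r_1$. The second is a frame matroid \cite{Zas}, with rank function $r_2$. To define it, delete the non-free vertices. An edge with exactly one free end becomes a half-edge, and an edge with no free end is a loop of the matroid. A set is independent if each of its components is a tree with at most one half-edge, or has no half-edge and exactly one cycle, whose gain lies outside $\Gamma_0$. For connected $F\subseteq E(H)$,
\[
r_2(F)=\begin{cases}n_f(F)-1&\text{if all vertices of $F$ are free and }\langle F\rangle\subseteq\Gamma_0,\\ n_f(F)&\text{otherwise.}\end{cases}
\]
Let $\cU_\rho$ be the union of these two matroids. The next proof follows Whiteley's method of specializing along a decomposition \cite{Whi}. It works for $d=2$ because it gives each edge orbit wholly to one of the two parts.

\begin{lemma}\label{lem:union}
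If $F$ is independent in both $\cD$ and $\cU_\rho$, then the $d|F|$ rows of $O_\rho$ that belong to $F$ are linearly independent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:D}, it suffices to find one choice of the covectors $\xi_e$, $e\in F$, that makes the rows independent. Write $F=F_1\sqcup F_2$, where $F_1$ is a forest and $F_2$ is independent in the frame matroid. Choose the representatives so that every edge of $F_1$ has gain $I$. Let $w\in P$ be a vector that is not an eigenvector of any element of $\Gamma\setminus\{\pm I\}$, and let $\xi\ne0$ annihilate $w$. Put $\xi_e=\xi$ for $e\in F_1$, and let the covectors of $F_2$ have indeterminate entries.

For a free or mirror vertex $v$, the map $M^{\Gamma_v}\to U^*$ given by $X\mapsto\xi X$ is onto. In the mirror case this holds because $\xi$ is non-zero on both eigenlines of the reflection. Root each tree of $F_1$, at the centre if the tree contains it. Working outwards from the roots shows that the rows of $F_1$ are independent.

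These rows vanish on the subspace of $\cA$ on which $a(v)=0$ for non-free $v$, and $a(v)=w\,y_v$ with $y_v\in U^*$ for free representatives $v$. It remains to prove that the rows of $F_2$ are independent on this subspace. There, an edge $e=(u,\gamma v)$ with two free ends has the equations
\[
\xi_e(w)\,y_u=\xi_e(\gamma w)\,y_v\,\rho(\gamma)^{-1},
\]
and a half-edge at $u$ has the equations $y_u=0$. Both scalar coefficients are non-zero. So we may strip off pendant edges, and only cycles need attention.

Orient a cycle consistently. Let its gains be $\gamma_e$, with product $\gamma\notin\Gamma_0$. Its rows are independent if and only if $1-c\,\rho(\gamma)^{-1}$ is invertible, where
\[
c=\prod_e\frac{\xi_e(\gamma_ew)}{\xi_e(w)}.
\]
If some $\gamma_e\ne\pm I$, then $c$ is a non-constant function of the indeterminates, and the matrix is invertible. Otherwise $\gamma=-I$ and $c=-1$. Since $\gamma\notin\Gamma_0$, we have $\rho(\gamma)=1$, and the matrix is twice the identity.
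\end{proof}

\begin{lemma}\label{lem:collapse}
Let $C$ be a circuit of $\cU_\rho$ that is independent in $\cD$. Then $C$ is connected, its vertices are free, $\langle C\rangle=\Gamma_0=\{\pm I\}$ and $|C|=2|V(C)|-1$. Moreover, the equations of $C$ are equivalent to $a_e=0$ for all $e\in C$.
\end{lemma}

\begin{proof}
By the matroid union theorem \cite{Sch}, $C$ is a minimal set with $|C|>r_1(C)+r_2(C)$. So $C$ is connected and $|C|=r_1(C)+r_2(C)+1$.

If $r_2(C)=n_f(C)$, then $|C|\ge2n_f(C)+n_m(C)\ge\ell(C)$, contrary to Lemma~\ref{lem:D}. Hence all vertices of $C$ are free, $\langle C\rangle\subseteq\Gamma_0$, and $|C|=2|V(C)|-1$. Lemmas~\ref{lem:dim} and~\ref{lem:D} show that $\langle C\rangle$ is not trivial.

Since $\Gamma_0$ acts trivially on $M$, we have $\dim\cA_C=2d(|V(C)|-1)$. By Lemma~\ref{lem:union}, all but one of the edges of $C$ already give this many independent equations on $\cA_C$.
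\end{proof}

\subsection{Characterization of independent frameworks}

\begin{theorem}\label{thm:indep}
Let $\Gamma$ be any point group of the plane, acting freely on $E(G)$. A $\Gamma$-generic framework $(G,p)$ is independent if and only if every connected non-empty $F\subseteq E(H)$ satisfies the following conditions.
\begin{enumerate}
\item[(i)] $|F|\le2n_f(F)+n_m(F)-1-\dim P^{\langle F\rangle}$.
\item[(ii)] $|F|\le2|V(F)|-2$ if all vertices of $F$ are free and $\langle F\rangle=\{\pm I\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $|E(G)|=\sum_\rho d_\rho^2\,|E(H)|$. So, by \eqref{eq:blocks}, the framework is independent if and only if every $O_\rho$ has independent rows.

For the trivial representation this is equivalent to (i), by Lemmas~\ref{lem:dim} and~\ref{lem:D}. To see that (ii) is necessary, take $\rho$ with $\rho(-I)=-1$. The $d|F|$ rows of $F$ then factor through $\cA_F$, which has dimension $2d(|V(F)|-1)$.

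Conversely, suppose that (i) and (ii) hold. Then $E(H)$ is independent in $\cD$. By Lemma~\ref{lem:collapse} it is independent in every $\cU_\rho$. Now apply Lemma~\ref{lem:union}.
\end{proof}

If $\Gamma$ is also free on $V$, the conditions say that $|F|\le2|V(F)|-j$. Here $j=3$ if $\langle F\rangle$ is trivial, $j=2$ if it has order two, and $j=1$ otherwise.

\section{The structure of orbit matrices}\label{sec:reduce}

A rigid symmetric framework need not contain an independent rigid one with the same symmetry \cite{ST}. So Theorem~\ref{thm:indep} does not decide rigidity, and we must deal with edges whose slopes depend on the others. The next theorem shows that few of these edges matter.

\begin{theorem}\label{thm:structure}
For each $\rho$ one can compute in polynomial time a partition
\[
E(H)=E_0\sqcup E_1\sqcup B\sqcup Y_1\sqcup\dots\sqcup Y_s
\]
and disjoint tight sets $T_1,\dots,T_s\subseteq B$ with the following properties.
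\begin{enumerate}
\item[(a)] The equations of $E_0$ are equivalent to $a_e=0$ for all $e\in E_0$.
\item[(b)] For $e\in E_1$, the direction of $p_e$ is the same for all symmetric configurations.
\item[(c)] $B$ is independent in $\cD$ and in $\cU_\rho$.
\item[(d)] $\ell(T_i\cup Y_i)=\ell(T_i)$, and the equations of $T_i$ have a solution space of dimension at most $d$ in $\cA_{T_i\cup Y_i}$.
\end{enumerate}
In particular, there are sets $X_i\subseteq Y_i$ with $|X_i|\le d\le2$ such that the equations of $T_i\cup X_i$ imply those of $Y_i$.
\end{theorem}

\begin{proof}
Let $E_1$ be the set of edges with $\ell(\{e\})=1$. These are the loops of $\cD$, and they satisfy (b).

Start with $E_0=\emptyset$, and repeat the following step. Find a $\cD$-basis $B$ of $E(H)\setminus(E_0\cup E_1)$. If $B$ is independent in $\cU_\rho$, stop. Otherwise find a circuit of $\cU_\rho$ inside $B$ and add it to $E_0$. Lemma~\ref{lem:collapse} shows that (a) is preserved, and (c) holds when the process stops. Independence in $\cD$ is tested by submodular minimization, and independence in $\cU_\rho$ by matroid partition. Both take polynomial time \cite{Sch}.

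For each edge $e$ outside $E_0\cup E_1\cup B$, let $C_e\subseteq B+e$ be its fundamental circuit in $\cD$. Since $|C_e|=\ell(C_e)$, the non-empty set $C_e-e$ is tight and $\ell(C_e-e)=\ell(C_e)$. If two tight subsets $T,T'$ of $B$ intersect, then
\[
|T\cup T'|\ge\ell(T)+\ell(T')-2-\bigl(\ell(T\cap T')-1\bigr)\ge\ell(T\cup T')-1,
\]
so their union is tight. Merge intersecting sets among the $C_e-e$ until disjoint tight sets $T_1,\dots,T_s$ remain. Let $Y_i$ be the set of edges $e$ with $C_e-e\subseteq T_i$.

For $e\in Y_i$ and $x\in\cP$, the vector $x_e$ is a linear function of $(x_f)_{f\in T_i}$. Hence $\ell(T_i\cup Y_i)=\ell(T_i)$. By Lemma~\ref{lem:union}, the $d|T_i|$ equations of $T_i$ are independent. By Lemma~\ref{lem:dim}, their solution space in $\cA_{T_i\cup Y_i}$ therefore has dimension at most
\[
d\,\ell(T_i)-d\,(\ell(T_i)-1)=d.
\]
This proves (d).

Finally, go through $Y_i$, and put an edge into $X_i$ whenever its equations are not implied by those of $T_i$ and the edges already chosen. Each chosen edge lowers the dimension in (d), so at most $d$ edges are chosen.
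\end{proof}

A \emph{symbolic matrix of coefficient rank at most $h$} is a matrix $A_0+\sum_{e=1}^nx_eA_e$, where the $x_e$ are indeterminates and the $A_e$ are matrices over $\K$ with $\operatorname{rank}A_e\le h$ for $e\ge1$.

\begin{proposition}\label{prop:reduce}
The dimension of $\ker O_\rho$ can be computed in polynomial time, given an oracle for the rank of symbolic matrices of coefficient rank at most $6$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:structure}. The equations of $E_0\cup E_1$ can be written with coefficients in $\K$. For $f\in B$, write $\xi_f=(m_f,-1)$, where $m_f$ is the slope of $p_f$. By Lemma~\ref{lem:D}, we may treat these slopes as indeterminates.

Let $e\in Y_i$. There is a linear map $\pi_e\colon L_{T_i}\to P$, defined over $\K$, that sends $(x_f)_{f\in T_i}$ to $x_e$ for every $x\in\cP$. Introduce a new unknown $y^e\in L_{T_i}\otimes U^*$, and replace the equations of $e$ by
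\begin{equation}\label{eq:gadget}
\xi_f\,y^e_f=0\quad(f\in T_i),\qquad a_e=(\pi_e\otimes1)\,y^e.
\end{equation}
By \eqref{eq:tight}, the first group of equations says that $y^e=(p_f)_{f\in T_i}\otimes t$ for some $t\in U^*$. The second then says that $a_e=p_e\otimes t$. So \eqref{eq:gadget} is solvable exactly when $\xi_ea_e=0$, and its solution $y^e$ is unique. The replacement therefore does not change the dimension of the solution space.

Suppose that we keep at most $d$ edges from each $Y_i$ and replace each of them in this way. Then every $m_f$ occurs affinely, and in at most $d(1+d)\le6$ equations. So the oracle gives the dimension of the solution space.

This lets us carry out the selection of $X_i$ in the proof of Theorem~\ref{thm:structure}. We test an edge only while $|X_i|<d$, since after that the solution space in (d) is zero. One last call, for the equations of $E_0\cup E_1\cup B\cup X_1\cup\dots\cup X_s$, gives $\dim\ker O_\rho$.
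\end{proof}

\section{Symbolic matrices of bounded coefficient rank}\label{sec:symbolic}

Coefficient rank one can be handled in polynomial time \cite{Gee,IKS}. Aravind and Joglekar \cite{AJ} record as open the case in which each variable occurs twice. We prove the following bound, which is enough for our purpose.

\begin{theorem}\label{thm:symbolic}
The rank of a symbolic matrix over $\K$ with $n$ variables and coefficient rank at most $h$ can be computed deterministically in time $2^{(h+\log n)^{O(1)}}$ times a polynomial in the size of the input.
\end{theorem}

The algorithm improves a trial point by changing a few coordinates at a time, as in Geelen \cite{Gee} and in Bl\"aser, Jindal and Pandey \cite{BJP}. The analysis uses a basis of Taylor coefficients that is closed under division of monomials. This idea comes from the work on rank concentration by Agrawal, Saha and Saxena \cite{ASS} and by Forbes, Ghosh and Saxena \cite{FGS}.

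\subsection{Local improvement}

We may assume $hn\ge2$. Let $N$ be a square matrix indexed by $\{0\}\sqcup I_1\sqcup\dots\sqcup I_n$, where $|I_e|=h$. For a point $x$, let $X$ be the diagonal matrix with entry $x_e$ on $I_e$ and entry $0$ at the index $0$. Define $Y$ from a point $y$ in the same way. Put
\[
N(x)=(1-NX)^{-1}N.
\]
Each entry of $N(x)$ is a polynomial of degree at most $hn$ divided by $\det(1-NX)$. Direct calculation gives
\begin{equation}\label{eq:flow}
N(x+y)=(1-N(x)Y)^{-1}N(x),\qquad
\frac{\partial N(x)_{ij}}{\partial x_e}=\sum_{l\in I_e}N(x)_{il}N(x)_{lj}.
\end{equation}
For a set $T$ of variables, let $\K^T$ be the corresponding coordinate subspace.

A \emph{test of size $q$} is a polynomial in the entries of $N(x)$ that is computed from these entries and the constant $1$ by at most $q$ additions, subtractions and multiplications. Let $b$ be a point at which $\det(1-NX)\ne0$. We call $b$ \emph{$q$-generic} if every test of size $q$ that vanishes at $b$ also vanishes identically on $b+\K^T$ whenever $|T|\le q$.

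\begin{lemma}\label{lem:search}
A $q$-generic integer point can be found in time $(hn+q)^{O(q^2)}$ times a polynomial in the size of $N$.
\end{lemma}

\begin{proof}
There are at most $\tau=(hn+q)^{O(q)}$ tests. After clearing denominators, each has degree at most $2^qhn$ in $x$. Put $\Delta=(\tau+1)2^qhn$, and start at $b=0$.

Suppose that a test vanishes at $b$ but not on $b+\K^T$. Multiply its numerator by $\det(1-NX)$ and by the numerators of all tests that are non-zero at $b$. The product is a non-zero polynomial of degree at most $\Delta$ on $b+\K^T$. So it is non-zero at some point of $b+\{0,\dots,\Delta\}^T$, and more tests are non-zero at that point than at $b$.

Search all these grids, for all $T$ with $|T|\le q$, and move to any such point that is found. There are at most $\tau$ moves, and the final point is $q$-generic. All coordinates stay below $\tau\Delta+1$, which gives the stated running time.
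\end{proof}

Put $\Lambda=\lceil\log_2hn\rceil$. Let $\kappa$ be the least positive integer with $2^\kappa>(h\Lambda\kappa+1)^2$, and put $m=(h\Lambda\kappa+1)^2$. Let $q=m^c$. Here $c$ is an absolute constant, large enough that $q\ge2m+\kappa$ and that the tests used below have size at most $q$. Thus $q=(h+\log n)^{O(1)}$.

\begin{proposition}\label{prop:global}
If $b$ is $q$-generic and $N(b)_{00}=0$, then $N(x)_{00}$ is identically zero.
\end{proposition}

The next two subsections prove this. By \eqref{eq:flow}, we may replace $N$ by $N(b)$ and assume that $b=0$. We work with formal power series at the origin.

\subsection{Windows}

A \emph{window} is a set $W$ of at most $\Lambda\kappa$ variables. Let $N_W(x)$ be the principal submatrix of $N(x)$ on $\{0\}\cup\bigcup_{e\in W}I_e$. It has at most $m$ entries, and it depends on all $n$ variables.

Let $r$ be the rank at $0$ of the Jacobian of $x\mapsto N_W(x)$. Choose a set $R$ of $r$ entries and a set $Z$ of $r$ variables for which the corresponding minor is non-zero at $0$. Let $u$ be a variable matrix of the same shape as $N_W$, centred at $N_W(0)$. The entries in $R$ are formal coordinates on $\K^Z$. So for each entry $i\notin R$ there is a unique power series
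\[
\Phi_i(u)=u_i-\phi_i(u_R)\qquad\text{with}\qquad \Phi_i(N_W(x))=0\ \text{ on }\K^Z.
\]
The entries $u_R$ and the series $\Phi_i$ together form a system of formal coordinates for $u$.

Let $\mu(W)$ be the least order of vanishing at $0$ among the series $\Phi_i(N_W(x))$, with $\mu(W)=\infty$ if they are all zero. Always $\mu(W)\ge1$.

\begin{lemma}\label{lem:local}
If $Z\subseteq T$ and $|T|\le q$, then $\Phi_i(N_W(x))=0$ on $\K^T$ for all $i\notin R$.
\end{lemma}

\begin{proof}
The minors of order $r+1$ of the Jacobian vanish at $0$. They are tests, by \eqref{eq:flow} and the division-free computation of determinants \cite{Brk}. So they vanish on $\K^T$.

Use the entries in $R$ and the variables in $T\setminus Z$ as formal coordinates on $\K^T$. Since the Jacobian has rank $r$, every entry of $N_W(x)$ is independent of the second group of coordinates. The claim now follows from its validity on $\K^Z$.
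\end{proof}

\subsection{Halving the order of vanishing}

\begin{lemma}\label{lem:halve}
If $|W|\le(\Lambda-1)\kappa$ and $\mu(W)<\infty$, then there is a window $W'$ with $|W'|\le|W|+\kappa$ and $\mu(W')<\mu(W)/2$.
\end{lemma}

\begin{proof}
Choose $\Phi=\Phi_i$ so that $F(x)=\Phi(N_W(x))$ has order $\mu(W)$. Order exponent vectors by the graded lexicographic order, and let $x^\alpha$ be the least monomial of $F$. By Lemma~\ref{lem:local}, $x^\alpha$ involves at least $\kappa$ variables. Let $S$ be a set of $\kappa$ of them, and put $W'=W\cup S$. We use primes for the data attached to $W'$.

From now on $u$ has the shape of $N_{W'}$. Let $\cO$ be the ring of power series in $u$ centred at $N_{W'}(0)$. Let $J\subset\cO$ be the ideal generated by the $\Phi'_j$. It consists exactly of the series that vanish at $N_{W'}(x)$ for $x\in\K^{Z'}$. The ring $\cO/J$ is a power series ring, and $J/J^2$ is a free $\cO/J$-module of rank at most $m$.

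For $y\in\K^S$, put $\theta_y(u)=(1-uY)^{-1}u$, with $Y$ restricted to the indices of $W'$. Since $S\subseteq W'$, \eqref{eq:flow} gives $\theta_y(N_{W'}(x))=N_{W'}(x+y)$. Let $\pi$ extract the submatrix belonging to $W$, and expand
\[
\Phi(\pi\theta_y(u))=\sum_{\beta\in\mathbb N^S}\Psi_\beta(u)\,y^\beta.
\]
Then $F_\beta(x):=\Psi_\beta(N_{W'}(x))$ is the coefficient of $y^\beta$ in $F(x+y)$. Lemma~\ref{lem:local}, applied to $W$ with $T=Z\cup Z'\cup S$, shows that $\Psi_\beta\in J$ for all $\beta$.

\medskip\noindent\emph{Step 1: a basis closed under division.}
Call $\beta$ \emph{basic} if the class of $\Psi_\beta$ in $J/J^2$ is not a linear combination of the classes of the $\Psi_\gamma$ with $\gamma<\beta$, over the fraction field of $\cO/J$. The set $\cB$ of basic exponents has at most $m$ elements.

For $e\in S$, define a derivation $D_e$ of $\cO$ by
\[
(D_eg)(u)=\frac{\partial}{\partial y_e}\,g(\theta_y(u))\Big|_{y=0}.
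\]
Lemma~\ref{lem:local}, applied to $W'$ with $T=Z'\cup S$, gives $D_eJ\subseteq J$. So $D_e$ acts on $\cO/J$ and on $J/J^2$, and these actions satisfy the Leibniz rule. Since $\theta_y\theta_{y'}=\theta_{y+y'}$, we have
\[
D_e\Psi_\beta=(\beta_e+1)\Psi_{\beta+1_e},
\]
where $1_e$ is the unit vector at $e$. Applying $D_e$ to a linear relation shows that if $\beta$ is not basic, then neither is $\beta+1_e$.

Thus the monomials $y^\gamma$, $\gamma\in\cB$, are closed under taking divisors. One that involved every variable of $S$ would have at least $2^\kappa>m$ divisors. Hence the restriction $\beta$ of $\alpha$ to $S$ is not basic. We fix this $\beta$.

\medskip\noindent\emph{Step 2: the basis does not degenerate at the origin.}
We claim that the differentials $d\Psi_\gamma$, $\gamma\in\cB$, are linearly independent at $N_{W'}(0)$. By the definition of $\cB$, they are independent at $N_{W'}(x)$ for generic $x\in\K^{Z'}$. We express this independence by a test.

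Let $Q(x)$ be the Jacobian of $N_W(x)$, restricted to the rows $R\cup\{i\}$ and the columns $Z$. Let $\delta(x)$ be its minor on the rows $R$, so that $\delta(0)\ne0$. For $x\in\K^{Z\cup Z'\cup S}$, consider the covector $d\Phi$ at $N_W(x)$. It involves only the entries in $R\cup\{i\}$, it has coefficient $1$ at $i$, and by Lemma~\ref{lem:local} it annihilates the columns of $Q(x)$. Therefore
\[
d\Phi(z)=\pm\det\bigl[\,Q(x)\mid z_{R\cup\{i\}}\,\bigr]\big/\delta(x).
\]
The differential of $\theta_y$ at $u$ is $z\mapsto(1-uY)^{-1}z(1-Yu)^{-1}$. So for $x\in\K^{Z'}$ and $u=N_{W'}(x)$, the chain rule gives
\begin{equation}\label{eq:Theta}
\delta(x+y)\sum_\gamma d\Psi_\gamma(z)\,y^\gamma
=\pm\det\Bigl[\,Q(x+y)\ \Big|\ \bigl((1-uY)^{-1}z(1-Yu)^{-1}\bigr)_{R\cup\{i\}}\Bigr].
\end{equation}
Let $\Theta_\gamma(x)$ be the coefficient of $y^\gamma$ on the right, regarded as a covector in $z$. Since $\cB$ is closed under division, the families $(\Theta_\gamma)_{\gamma\in\cB}$ and $(d\Psi_\gamma)_{\gamma\in\cB}$ differ by a triangular matrix whose diagonal entries equal $\delta(x)$.

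To compute the $\Theta_\gamma$ for $\gamma\in\cB$, evaluate the right side of \eqref{eq:Theta} in the ring of polynomials in $y$ modulo the monomials outside $\cB$. This ring has dimension at most $m$. In it, the inverses in \eqref{eq:flow} and \eqref{eq:Theta} are geometric series with at most $m$ terms. Only the entries of $N(x)$ indexed by $0$ and by the blocks of $W'\cup Z$ occur. So $m^{O(1)}$ operations, without division, compute any maximal minor of the matrix with rows $\Theta_\gamma$, $\gamma\in\cB$.

These minors are therefore tests. One of them is not identically zero on $\K^{Z'}$, and so it is non-zero at the $q$-generic point $0$. This proves the claim.

\medskip\noindent\emph{Step 3: comparing coefficients.}
By Step 1, the class of $\Psi_\beta$ is a combination of the classes of the basic $\Psi_\gamma$ with $\gamma<\beta$. By Step 2 and Cramer's rule, the coefficients lie in $\cO/J$ itself. Hence
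\[
\Psi_\beta=\sum_{\gamma<\beta}c_\gamma\Psi_\gamma+\Xi,\qquad c_\gamma\in\cO,\quad\Xi\in J^2.
\]
Substitute $u=N_{W'}(x)$. The monomial $x^{\alpha-\beta}$ occurs in $F_\beta$.

Every monomial of $c_\gamma(N_{W'}(x))F_\gamma$ has exponent $\eta-\gamma+\zeta$, where $\eta\ge\alpha$ and $\zeta\in\mathbb N^n$. This exponent cannot equal $\alpha-\beta$, because $\eta+\beta+\zeta\ge\alpha+\beta>\alpha+\gamma$. So $x^{\alpha-\beta}$ occurs in $\Xi(N_{W'}(x))$, which has order at least $2\mu(W')$. It follows that
\[
2\mu(W')\le|\alpha|-|\beta|<\mu(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
The entry $N(x)_{00}$ is a test that vanishes at $0$, so it vanishes on all coordinate axes. For the empty window we therefore have $r=0$, and $\mu(\emptyset)$ is the order of $N(x)_{00}$.

If this entry is not identically zero, then $\mu(\emptyset)\le hn\le2^\Lambda$. Applying Lemma~\ref{lem:halve} $\Lambda$ times gives a window with $\mu<1$, which is impossible.
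\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
Suppose that the matrix has rank $r$ at the current point, and move this point to the origin. Factor each $A_e$ through a space of dimension $h$. After constant row and column operations, the matrix takes the form
\[
\begin{pmatrix}1_r&0\\0&0\end{pmatrix}+\begin{pmatrix}U_1\\U_2\end{pmatrix}X\begin{pmatrix}V_1&V_2\end{pmatrix},
\]
where $X$ is now indexed by $I_1\sqcup\dots\sqcup I_n$. The Schur complement of the leading block is $U_2X(1+V_1U_1X)^{-1}V_2$. Each of its entries equals $N(x)_{00}$ for a matrix
\[
N=\begin{pmatrix}0&\lambda\\t&-V_1U_1\end{pmatrix},
\]
where $\lambda$ is a row of $U_2$ and $t$ is a column of $V_2$.

Apply Lemma~\ref{lem:search} to each such $N$. If some entry is non-zero at the point found, then the rank at that point exceeds $r$, and we start again from there. Otherwise Proposition~\ref{prop:global} shows that the Schur complement is identically zero, and the symbolic matrix has rank $r$.

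The number of rounds is at most the number of rows. Each round adds to the coordinates integers with $(h+\log n)^{O(1)}$ bits, so the running time is as stated.
\end{proof}

\section{Infinitesimal rigidity for all point groups in the plane}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with running time $2^{(\log|V|)^{O(1)}}$ for the following task. The input is a point group $\Gamma$ of the plane and an action of $\Gamma$ on a graph $G$ that admits an injective symmetric configuration. The output is the dimension of the space of infinitesimal motions of a $\Gamma$-generic framework $(G,p)$, together with the multiplicity of every irreducible representation of $\Gamma$ in this space. In particular, the algorithm decides whether $(G,p)$ is infinitesimally rigid.
\end{theorem}

\begin{proof}
The group has at most $2|V|$ irreducible representations. For each of them, Proposition~\ref{prop:reduce} and Theorem~\ref{thm:symbolic}, with $h=6$, give $\dim\ker O_\rho$. This is the multiplicity of $\rho\otimes\det$ in the space of motions. The total dimension is given by \eqref{eq:blocks}, and the framework is infinitesimally rigid exactly when it equals $3$.
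\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Polynomial time and counting characterizations}

The only step above that takes more than polynomial time is Theorem~\ref{thm:symbolic}. By Proposition~\ref{prop:reduce}, a polynomial algorithm for coefficient rank six would give a polynomial algorithm for every point group of the plane.

A counting characterization of rigidity would need more. It would have to say when the equations of an edge of $Y_i$ in Theorem~\ref{thm:structure} are implied by those of $T_i$. It would also have to describe how the remaining equations interact with the constant equations of $E_0\cup E_1$. The examples in \cite{JKT,LS2} show that the usual counts do not capture all dependences.

\subsection{Body-bar frameworks in higher dimensions}

Schulze and Tanigawa \cite{ST2} characterized rigid symmetric body-bar frameworks for the groups $(\mathbb Z/2\mathbb Z)^l$. Theorem~\ref{thm:symbolic} holds with the same proof over any fixed number field, and it applies to every fixed point group $\Gamma$ in every fixed dimension $D$.

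To see this, let a bar join the points $p$ and $p'$ on bodies whose infinitesimal motions are the affine maps $\sigma$ and $\sigma'$. With an auxiliary unknown $w\in\mathbb R^D$, its constraint reads
\[
w=(\sigma-\sigma')(p),\qquad\langle p-p',w\rangle=0.
\]
These equations are affine in the coordinates of $p$ and $p'$. Each free coordinate of a symmetric configuration occurs in at most $|\Gamma|(D+1)$ equations. So the infinitesimal rigidity of $\Gamma$-generic body-bar frameworks can also be decided in deterministic quasi-polynomial time.

For bar-joint frameworks of unbounded degree in dimension three and higher, we have no analogue of Theorem~\ref{thm:structure}.

\end{document}
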